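\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OD}{\Omega\langle D\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
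\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dlog}{dlog}

\title{Lifting quasi-$F$-split surfaces with all their linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every positive characteristic, quasi-$F$-split normal projective surfaces lift equisingularly to the Witt vectors. Moreover, all complete linear systems on the minimal log resolution lift simultaneously.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, with ring of Witt vectors $W$. A projective variety over $k$ need not lift to $W$, or even to $W/p^2$. A splitting of Frobenius always gives a lifting modulo $p^2$. For surfaces, Bernasconi, Brivio, Kawakami and Witaszek proved much more.

\begin{theorem}[{\cite[Theorem 1.3]{BBKW}}]\label{old}
A globally $F$-split normal projective surface $X$ has a log resolution $f\colon Y\to X$ which lifts to $W$ together with its exceptional curves.
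\end{theorem}

Yobuko \cite{Yob19} showed that a weaker condition, \emph{quasi-$F$-splitting}, already gives a lifting modulo $p^2$. It is satisfied by many surfaces that are not $F$-split. For instance, it holds for all K3 surfaces of finite height, for abelian surfaces of $p$-rank one \cite{Yob23}, and for all klt del Pezzo surfaces when $p>5$ \cite[Theorem B]{KTT}.

We extend Theorem \ref{old} to all quasi-$F$-split surfaces, with no condition on $p$ or on the singularities. We also strengthen its conclusion. A version for pairs is given in Theorem \ref{pairs}.

\begin{theorem}\label{main}
Let $X$ be a quasi-$F$-split normal projective surface over $k$, and let $f\colon Y\to X$ be its minimal log resolution. Then $f$ lifts to a birational morphism $\wt f\colon\cY\to\cX$ of flat projective $W$-schemes with the following properties.
\begin{enumerate}
\item[(a)] $\Ex(f)$ lifts to a relative snc divisor on $\cY$.
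\item[(b)] The restriction $\Pic(\cY)\to\Pic(Y)$ has a homomorphic section $\lambda$ such that
\[H^0(\cY,\lambda(L))\longrightarrow H^0(Y,L)\]
is surjective for every line bundle $L$ on $Y$.
\item[(c)] Every integral curve on $Y$ or $X$ lifts to $\cY$ or $\cX$, and every contraction of $Y$ onto a projective variety lifts to a contraction of $\cY$.
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier results beyond Theorem \ref{old} are the following.
\begin{enumerate}
\item[(a)] Bernasconi and Posva \cite{BP} lift globally $F$-split semi-log canonical surfaces with $K\equiv0$.
\item[(b)] For klt del Pezzo surfaces, quasi-$F$-splitting is related to log liftability in \cite{KTT}.
\item[(c)] K3 surfaces of finite height lift with their Picard groups \cite[Corollary 4.2]{LM} and, for odd $p$, with a tame automorphism \cite{Jang}. Takamatsu \cite{Tak} lifts smooth quasi-$F$-split strict Calabi--Yau varieties of dimension at most $p+1$ for odd $p$.
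\end{enumerate}
\end{remark}

Theorem \ref{main} allows one to compare both singularities and linear systems with characteristic zero.

\begin{corollary}\label{cor}
Let $\overline K$ be an algebraic closure of $W[1/p]$.
\begin{enumerate}
\item[(a)] The singular points of $X$ and $\cX_{\overline K}$ correspond bijectively, with the same weighted dual graphs.
\item[(b)] If $X$ is rational, then $h^i(Y,L)=h^i(\cY_{\overline K},\lambda(L))$ for all $L$ and $i$.
\end{enumerate}
\end{corollary}

\begin{remark}
Theorem \ref{main}(b) refines the \emph{strong liftability} of Xie and Wu \cite{XW}, which asks for one lifting to which all prime divisors lift. Some hypothesis on Frobenius is needed. Part (b) fails for K3 surfaces of Picard number $22$. It also fails for the blow-up of the seven points of $\PP^2(\mathbb F_2)$, since the Fano configuration does not exist in characteristic zero. (Thus \cite[Theorem 4.11]{XW}, which we do not use, cannot hold for all rational surfaces.)
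\end{remark}

\textbf{Sketch of the proofs.}
The surface $Y$ is again quasi-$F$-split (Proposition \ref{res}), and (b) implies the other assertions. So we prove (b) for smooth surfaces.

To lift all curves at once we must allow divisors with arbitrary singularities. The main tool is an inequality for logarithmic forms along such divisors (Proposition \ref{ineq}), modelled on the arguments of Deligne--Illusie \cite{DI} and Hara \cite{Hara}. Suppose that $Y$ is rational.
\begin{enumerate}
\item[(i)] If $\kappa(-K_Y)=2$, the inequality shows that the obstruction space vanishes.
\item[(ii)] If $\kappa(-K_Y)=1$, it shows that this space comes from the base of an elliptic fibration, where there are no obstructions.
\item[(iii)] If $\kappa(-K_Y)=0$, we prescribe the restrictions of line bundles to an anticanonical curve, or pass to an index one cover.
\end{enumerate}
In (iii), the use of the anticanonical curve and of equivariant blow-ups develops ideas of \cite[\S\S4.1, 5.3]{BBKW}. Irrational surfaces are treated by classification.

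\section{Preliminaries}

\subsection{Notation}
We write $W_m=W/p^m$. Liftings are flat, and lifting a reduced divisor means lifting each component. A formal lifting to which an ample line bundle lifts is identified with its algebraisation. A \emph{contraction} is a proper morphism $\rho$ with $\rho_*\cO=\cO$. A finite group is \emph{tame} if its order is prime to $p$.

\subsection{Quasi-Frobenius splitting}

\begin{definition}[\cite{Yob19,KTT}]
A \emph{quasi-$F$-splitting} of $X$ is an additive map $\alpha\colon W_n\cO_X\to\cO_X$, for some $n\ge1$, with $\alpha(1)=1$ and $\alpha(F(a)b)=a_0\alpha(b)$. Equivalently, it is an $\cO_X$-linear retraction of $\cO_X\to Q_n:=F_*W_n\cO_X/p$.
\end{definition}

The case $n=1$ is global $F$-splitting. Quasi-$F$-splittings localise, pull back along \'etale morphisms, and push forward along contractions. On normal varieties they extend over subsets of codimension two.

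For a $\Q$-divisor $\Gamma$, Tanaka's sheaf $W_n\cO(\Gamma)$ consists of the Witt vectors $(a_i)$ of rational functions with $\operatorname{div}(a_i)+p^i\Gamma\ge0$; see \cite{KTT}. It has a filtration with quotients $\cO(\lfloor p^i\Gamma\rfloor)$, $0\le i<n$. For a Cartier divisor $D$, the map $\alpha$ sends $W_n\cO(pD)$ to $\cO(D)$. Hence
\begin{equation}\label{star}
\text{every }\xi\in H^j(W_n\cO(D))\text{ with }F\xi=0\text{ maps to zero in }H^j(\cO(D)).
\end{equation}

\begin{lemma}\label{additive}
Let $E$ be a proper curve over a field $K$ of characteristic $p$, with $H^0(\cO_E)=K$. If the group scheme $\Pic^0_{E/K}$ is killed by $p$, then $F=0$ on $H^1(W_n\cO_E)$.
\end{lemma}

\begin{proof}
By Artin--Hasse, $W_{n+1}\cO_E$ is a direct summand of $1+t\cO_E[t]/(t^N)$ for large $N$. The first cohomology of the latter embeds in $\Pic^0_{E/K}(K[t]/t^N)$. Thus $p=VFR$ vanishes on $H^1(W_{n+1}\cO_E)$. On $H^1$ the restriction $R$ is surjective. The map $V$ is injective on $H^1$ because $H^0(W_{n+1}\cO_E)\to H^0(\cO_E)$ is onto.
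\end{proof}

The following facts are known (cf.\ \cite{KTT,KTY}).

\begin{lemma}\label{basic}
Let $Y$ be a smooth projective quasi-$F$-split variety.
\begin{enumerate}
\item[(a)] $H^0(Y,(1-p^i)K_Y)\ne0$ for some $i\ge1$.
\item[(b)] If $Y$ is a surface, it has no quasi-elliptic fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=\dim Y$. The group $H^d(W_n\cO(K_Y))$ surjects onto $H^d(\omega_Y)\neq0$. So \eqref{star} gives $H^d(W_n\cO(pK_Y))\ne0$, and (a) follows by Serre duality. For a quasi-elliptic generic fibre, $\Pic^0$ is a form of $\mathbb G_a$. Then Lemma \ref{additive} contradicts \eqref{star}.
\end{proof}

For the relation with log canonicity in general, see \cite{STY}. We include a proof of the case we need.

\begin{proposition}\label{res}
A quasi-$F$-split normal surface $X$ is log canonical, and its minimal log resolution is quasi-$F$-split.
\end{proposition}

\begin{proof}
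We show that a given $\alpha$ extends to the resolution, so both claims are local. Let $X$ be local, with punctured spectrum $U$. Let $f\colon Y\to X$ be a resolution, and write $K_Y+\Delta=f^*K_X$ for the numerical pull-back. We use two facts.
\begin{enumerate}
\item[(V)] $H^1(Y,K_Y+L)=0$ for every $f$-nef line bundle $L$ \cite[Theorem 10.4]{Kol}.
\item[(D)] For coherent $\mathcal G$, the map $\Hom_Y(\mathcal G,\omega_Y)\to\Hom_U(\mathcal G,\omega_U)$ is onto if and only if $H^1(Y,\mathcal G)\to H^1(U,\mathcal G)$ is zero.
\end{enumerate}
Fact (D) holds because the first map is Matlis dual to $H^1(U,\mathcal G)\to H^2_{\Ex(f)}(Y,\mathcal G)$.

For a divisor $D$ on $U$ put $M(D)=\varprojlim_nH^1(U,W_n\cO(D))$. The sequence
\[0\to M(pD)\xrightarrow{V}M(D)\to H^1(U,\cO(D))\]
is exact, and $M(D)$ is $V$-adically separated. A nonzero $\xi\in M(D)$ is therefore $V^j\zeta$, where $\zeta$ has nonzero image in $H^1(U,\cO(p^jD))$. By \eqref{star}, $F\xi=V^jF\zeta\ne0$. So $F\colon M(D)\to M(pD)$ is injective for all $D$.

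Suppose that $\Delta$ has a coefficient greater than one. Choose an exceptional $A\geq0$ with $-A$ ample, and put $\Gamma=f^*K_X-\varepsilon A$ for small $\varepsilon>0$. The divisor $\lfloor\Gamma\rfloor-K_Y$ has a positive coefficient. By (D), some class in $H^1(Y,\lfloor\Gamma\rfloor)$ is nonzero on $U$. Since $H^2$ vanishes on $Y$, this class lifts to $\varprojlim H^1(Y,W_n\cO(\Gamma))$, giving $0\neq\xi\in M(K_X)$. But (V) gives $H^1(Y,W_n\cO(p^e\Gamma))=0$ for $e\gg0$ and all $n$. So $F^e\xi=0$, a contradiction. Hence $X$ is log canonical.

Now let $f$ be the minimal log resolution. By the classification \cite[3.39--3.40]{Kol} there are two possibilities. If $f$ is the minimal resolution, put $\Gamma=K_Y$. Otherwise the minimal resolution extracts an irreducible nodal curve, and $Y$ is the blow-up of its node. Then $\Delta=\Ex(f)$, and we put $\Gamma=K_Y+(1-\varepsilon)\Delta$ with $0<\varepsilon<p^{-n}$.

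In both cases $\lfloor p^i\Gamma\rfloor-K_Y$ is $f$-nef for $1\le i\le n$, so $H^1(Y,W_n\cO(p\Gamma))=0$. The restriction of $H^1(Y,W_n\cO(pK_Y))$ to $U$ factors through this group. As $Q_n\otimes\omega_Y$ is a quotient of $F_*W_n\cO(pK_Y)$, the restriction of $H^1(Y,Q_n\otimes\omega_Y)$ to $U$ is also zero. By (D), $\alpha|_U$ extends to $Y$.
\end{proof}

\subsection{Total liftings}

\begin{definition}
A \emph{total lifting} of a smooth projective variety $Y$ is a projective lifting $\cY$ over $W$ together with a section $\lambda$ as in Theorem \ref{main}(b). If a group acts on $Y$, the lifting is \emph{equivariant} when the action extends to $\cY$.
\end{definition}

Given a homomorphic section $\lambda$, the sections of $L$ lift exactly when $H^1(\cY,\lambda(L))$ is torsion-free. This holds if $H^1(Y,L)=0$. By multiplicativity, \emph{$(\cY,\lambda)$ is total if and only if every prime divisor $C$ lifts to a member of $|\lambda(C)|$.}

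Let $\mathfrak K$ be the kernel of $\Pic(\cY)\to\Pic(Y)$. It is the limit of the corresponding kernels over $W_m$, which are killed by $p^{m-1}$. So it is a derived $p$-complete $\Z_p$-module with no nonzero divisible subgroup.

\begin{lemma}\label{ext}
\begin{enumerate}
\item[(a)] If $p\nmid r$ and $\cM$ lifts $L^r$, then $L$ has a unique lifting whose $r$-th power is $\cM$.
\item[(b)] $\Ext^1(N,\mathfrak K)=0$ for every abelian group $N$ without $p$-torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the obstruction and the indeterminacy at each step lie in $k$-vector spaces. For (b), choose a map from a free group to $N$ which is bijective modulo $p$. Then $p$ is invertible on its cone, so $R\Hom(\mathrm{cone},\mathfrak K)=0$.
\end{proof}

\subsection{Deformation theory toolbox}

\begin{lemma}\label{avg}
Let a tame group $G$ act on a lifting over $W_m$ of a scheme, an elliptic curve or a $p$-divisible group. Every nonempty $G$-stable affine space of extensions to $W_{m+1}$ contains one to which the action extends.
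\end{lemma}

\begin{proof}
The barycentre of an orbit is a fixed isomorphism class. The remaining obstruction lies in $H^2$ of $G$ with coefficients in the $k$-vector space of infinitesimal automorphisms. This group vanishes.
\end{proof}

A \emph{pointwise lifting} of an elliptic curve $B$ is a lifting $\cB$ with a homomorphic section $b\mapsto\wt b$ of $\cB(W)\to B(k)$. Such a section preserves linear equivalence, so it defines a total lifting $(\cB,\lambda_B)$. It is unique, since $B(k)$ is divisible. It induces pointwise liftings of the quotients of $B$ by finite \'etale subgroups.

\begin{lemma}\label{ell}
The canonical lifting of an ordinary elliptic curve is pointwise. So is every lifting of a supersingular one.
\end{lemma}

\begin{proof}
The section exists on $B(k)[p^\infty]$, and it extends by Lemma \ref{ext}(b).
\end{proof}

Let $D=\sum D_i$ be any reduced divisor on a smooth variety $Y$, with local equations $f_i$ for its components. Define a subsheaf of the rational forms by
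\[\OD=\Omega^1_Y+\sum_i\cO_Y\dlog f_i.\]
It is torsion-free but in general not reflexive. Residues give an exact sequence
\[0\to\Omega^1_Y\to\OD\to\textstyle\bigoplus_i\cO_{D_i}\to0.\]

\begin{lemma}\label{obs}
Let $(Y_m,D_m)$ lift $(Y,D)$ over $W_m$.
\begin{enumerate}
\item[(a)] The obstruction $o$ to extending it over $W_{m+1}$ lies in $\Ext^2(\OD,\cO_Y)$. For a projective surface, this space is dual to $H^0(\OD(K_Y))$.
\item[(b)] Let $\pi_m\colon Y_m\to\PP^1_{W_m}$ be a morphism. Let $S_m$ be a finite set of disjoint sections, each pulling back to a combination of the components of $D_m$. Then $o$ maps to zero in $\Ext^2(\pi^*\Omega^1_{\PP^1}(\log S),\cO_Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We are deforming $Y$ with the bundles $\cO(D_i)$ and their sections. This is governed by the complex $T^\bullet_Y=[\mathrm{At}\to\bigoplus\cO(D_i)]$ in degrees $0,1$, where $\mathrm{At}$ is the joint Atiyah algebra (cf.\ \cite[\S3.3]{Ser}). Explicitly, lift the data and the gluing maps on an affine cover. The failures of the gluing conditions form a \v Cech $2$-cocycle of $T^\bullet_Y$, whose class is $o$. Locally the dual complex is
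\[\textstyle\bigoplus\cO(-D_i)\to\Omega_Y^1\oplus\bigoplus\cO\delta_i,\qquad f_i\mapsto f_i\delta_i-df_i.\]
It resolves $\OD$ via $\delta_i\mapsto\dlog f_i$. This proves (a).

For (b), extend $S_m$ over $W_{m+1}$. On the same cover, lift $\pi_m$ and the identifications of the bundles $\pi_m^*\cO(s)$ with products of the $\cO(D_i)$. Their failures to glue and to respect the sections form a $1$-cochain of $\pi^*T^\bullet_{\PP^1}$. Its coboundary is the image of the cocycle above.
\end{proof}

\section{Lifting divisors on quasi-$F$-split surfaces}

In this section and the next, $Y$ is a smooth projective surface with a quasi-$F$-splitting $\alpha$.

\subsection{Lifting over $W_2$}\label{teich}
Following \cite[Appendix A]{AZ}, put
\[\cO_{Y_\alpha}=W_{n+1}\cO_Y/V(\ker\alpha).\]
The map $\alpha$ identifies the kernel of $\cO_{Y_\alpha}\to\cO_Y$ with $\cO_Y$, and $pa$ corresponds to $a_0$. So $Y_\alpha$ is a lifting over $W_2$. The Teichm\"uller map $a\mapsto[a]$ lifts every line bundle $L$ to a line bundle $[L]$, and every effective divisor $C$ to a divisor $[C]$. It respects sums and linear equivalence. The construction is compatible with \'etale pull-back, with contractions, and with automorphisms preserving $\alpha$.

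\begin{lemma}\label{ss}
Let $Y\to B$ be a contraction onto a supersingular elliptic curve. Then no smooth genus one curve $C\subset Y$ has degree $p$ over $B$.
\end{lemma}

\begin{proof}
Otherwise $[C]\to B_\alpha$ is, for suitable origins, an isogeny of degree $p$ over $W_2$. Its derivative and that of its dual both vanish modulo $p$. Their product is then $0$, but it equals $p\ne0$.
\end{proof}

\subsection{Logarithmic forms along arbitrary divisors}
Fix a reduced divisor $D$ on $Y$. For a divisor $L$ put
\[b(L)=h^1(Y,-L)+h^0(Y,\OD(-L)).\]

\begin{proposition}\label{ineq}
Let $L'=pL-Z$, where $Z$ is an integral divisor with $0\le Z\le(p-1)D$. Then
\[b(L)\le h^1(-L')+\dim\{\theta\in H^0(\OD(-L')):d\theta=0\}\le b(L').\]
\end{proposition}

\begin{proof}
Let $\mathsf C$ be the Cartier operator, and let $B_j\subset Z_j\subset F^j_*\Omega^1_Y$ be the usual higher boundaries and cycles. Put $Z_j\langle D\rangle=Z_j+\sum\cO_Y^{p^j}\dlog f_i$. The sequence
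\[0\to B_j\to Z_j\langle D\rangle\xrightarrow{\mathsf C^j}\OD\to0\]
is exact. Indeed, if $\theta+\sum a_i^{p^j}\dlog f_i$ is in the kernel, taking residues gives $a_i\in(f_i)$, so the form lies in $Z_j$.

Let $e_j$ be the class of this extension. Then $e_1$ is the push-out of $e_n$ along $\mathsf C^{n-1}\colon B_n\to B_1$. The pull-back of $0\to\cO\to F_*\cO\to B_1\to0$ along the same map is $0\to\cO\to Q_n\to B_n\to0$ \cite[Lemma 5.9]{KTT}, which $\alpha$ splits. So the Yoneda product of these extensions vanishes. In the derived category this gives
\[\mathcal K:=[F_*\cO_Y\xrightarrow{d}Z_1\langle D\rangle](-L)\simeq\cO(-L)\oplus\OD(-L)[-1].\]
In particular $\dim\mathbb H^1(\mathcal K)=b(L)$.

Let $\mathcal Z\subset F_*(\OD(-L'))$ be the sheaf of closed forms. Then $\mathcal K$ is a subcomplex of $\mathcal K'=[F_*\cO(-L')\xrightarrow{d}\mathcal Z]$. The inclusion is bijective on $\mathcal H^0$, because $\lfloor Z/p\rfloor=0$. It is injective on $\mathcal H^1$, because it is generically bijective and $\OD$ is torsion-free. Hence $\mathbb H^1(\mathcal K)$ injects into $\mathbb H^1(\mathcal K')$, whose dimension is at most $h^1(-L')+h^0(\mathcal Z)$.
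\end{proof}

\begin{corollary}\label{forms}
\begin{enumerate}
\item[(a)] For a $\Q$-divisor $\Delta$ supported on $D$ and $e\geq 0$, we have $b(L-\lfloor\Delta\rfloor)\le b(p^eL-\lfloor p^e\Delta\rfloor)$.
\item[(b)] If moreover $L-\Delta$ is ample, then $b(L-\lfloor\Delta\rfloor)=0$. In particular $H^1(Y,-L)=0$ for nef and big $L$.
\item[(c)] All global sections of $\OD$ are closed.
\item[(d)] If $H^0(\Omega^1_Y)=0$, then $\mathsf C$ acts bijectively on $H^0(\OD)$, and $c_1\colon\Pic(Y)\otimes k\to H^1(\Omega^1_Y)$ is injective.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows by iterating the proposition. For (b), the right side of (a) vanishes for $e\gg0$, by Serre vanishing and torsion-freeness. If $L$ is nef and big, we can choose $D$ and $\Delta$ with $\lfloor\Delta\rfloor=0$. Part (c) is the case $L=Z=0$.

A global section of $\OD$ has constant residues, and $\mathsf C$ takes their $p$-th roots. If $H^0(\Omega^1_Y)=0$, the residues determine the section, so $\mathsf C$ is bijective. Thus $H^0(\OD)$ is spanned by forms fixed by $\mathsf C$. By Cartier's theorem these are of the form $\dlog g$ with $g\in k(Y)^*$, and their residues are $\operatorname{div}(g)$ modulo $p$. Now $H^0(\OD)$ is the kernel of $\bigoplus kD_i\to H^1(\Omega^1_Y)$, so this kernel maps to zero in $\Pic(Y)\otimes k$. Since $D$ is arbitrary, (d) follows.
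\end{proof}

For K3 surfaces, the last injectivity is due to van der Geer and Katsura; see \cite[\S4]{LM}.

\section{Total liftability of smooth quasi-$F$-split surfaces}

\subsection{$K$-trivial surfaces}
Enriques surfaces in odd characteristic are postponed to Proposition \ref{index}.

\begin{proposition}[cf.\ \cite{LM,Jang}]\label{K3}
If $Y$ is a K3 surface with a tame group action, it has an equivariant total lifting.
\end{proposition}

\begin{proof}
By Rudakov--Shafarevich, $H^0(\Omega^1_Y)=H^2(T_Y)=0$. Translating an extension of $Y_m$ by $\xi\in H^1(T_Y)$ changes the obstruction to extending $L$ by $\xi\cup c_1(L)$. By Corollary \ref{forms}(d) and duality, $H^1(T_Y)\to\Hom(\Pic Y,H^2(\cO_Y))$ is onto. So the extensions carrying all line bundles form a nonempty affine space, and Lemma \ref{avg} applies. The resulting lifting is total, since $H^1(Y,C)=0$ for every integral curve $C$.
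\end{proof}

\begin{proposition}\label{Enr}
If $p=2$ and $Y$ is an Enriques surface, then $Y$ has a total lifting.
\end{proposition}

\begin{proof}
A quasi-$F$-split Enriques surface in characteristic two is of singular type and $F$-split \cite[\S3]{Yob23}. So $Y=T/\sigma$ for a free involution $\sigma$ of an ordinary K3 surface $T$.

By \cite[\S1]{Nyg}, a lifting $T_A$ over an Artinian ring $A$ is determined by its enlarged formal Brauer group. This is an extension of the constant group $H^2_{\rm fl}(T,\mu_{p^\infty})$ by $\widehat{\mathbb G}_m$, with group of $A$-points $H^2_{\rm fl}(T_A,\mu_{p^\infty})$. The split extension gives the canonical lifting $\cT$, to which all line bundles and automorphisms lift.

The Teichm\"uller map splits $\mathbb G_{m,T_\alpha}\to\mathbb G_{m,T}$ as a map of \'etale sheaves. By Kummer theory it splits the extension attached to $T_\alpha$. Hence $\cT\otimes W_2\cong T_\alpha$ (cf.\ \cite{AZ}). Liftings of $\sigma$ are unique, so $\cY=\cT/\sigma$ satisfies $\cY\otimes W_2\cong Y_\alpha$.

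Let $L\in\Pic(Y)$, and let $\cM$ lift its pull-back to $T$. The bundle $[L]$ gives a linearisation of $\cM$ modulo $4$. Lift it to an isomorphism $\sigma^*\cM\to\cM$. Its square is a scalar in $1+4W=(1+2W)^2$. After rescaling we get a linearisation, so $L$ lifts to $\cY$.

The kernel $\mathfrak K$ is $\{\cO,\tau\}$, where $\tau$ comes from the sign character. The bundle $\tau$ is nontrivial modulo $4$. Thus the homomorphism
\[\Pic(\cY)\to H^1(\cO_Y),\qquad\cL\mapsto\cL|_{Y_\alpha}\otimes[\cL|_Y]^{-1}\]
is nonzero on $\tau$. Composing it with a suitable $\mathbb F_2$-linear form gives a retraction onto $\mathfrak K$. The kernel of this retraction defines $\lambda$.

Let $C\subset Y$ be an integral curve. If $C^2=-2$, then $C$ splits in $T$, and its components lift to $\cT$. So $C$ has a lifting $\cC$. By rigidity $\cC\otimes W_2=[C]$, hence $\cC\in|\lambda(C)|$. If $C^2>0$, then $H^1(Y,C)=0$ by Corollary \ref{forms}(b). If $C^2=0$ and $h^0(C)=1$, the same vanishing follows from Riemann--Roch.

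Otherwise $|C|$ is a genus one pencil, and it has a double fibre $2J$ \cite[Theorem 5.7.2]{CD}. By Riemann--Roch, both $\lambda(J)$ and $\lambda(J)\otimes\tau$ are effective on the generic fibre. The doubles of these two divisors are distinct members of $|\lambda(C)|$. So $h^0(\lambda(C))=2$ on both fibres, and all sections lift.
\end{proof}

\begin{proposition}\label{ab}
If $Y$ is abelian or bielliptic, it has a total lifting. If $Y$ is abelian, the lifting can be chosen equivariant for any tame group fixing the origin. If $Y$ is bielliptic and $K_Y\sim0$, then $p=2$ and the Albanese curve is ordinary.
\end{proposition}

\begin{proof}
By \cite[Theorem 4]{BM}, a bielliptic surface is an \'etale quotient $A/\langle g\rangle$, where
\[A=(E_1\times E_2)/H_0,\qquad g(x,y)=(x+a,\zeta y).\]
Here $a\in E_1(k)$ and $\zeta\in\operatorname{Aut}(E_2,0)$ have order $d\in\{2,3,4,6\}$. The finite group scheme $H_0$ is embedded in $E_1$ and in $\ker(\zeta-1)$. Put $B_i=E_i/H_0$. The two fibrations of $Y$ are $\pi_1\colon Y\to B_1/\langle a\rangle$ and $\pi_2\colon Y\to B_2/\zeta=\PP^1$. If $Y$ is abelian, put $A=Y$ and $d=1$. In both cases $A$ is quasi-$F$-split, so its $p$-rank is positive \cite[Theorem 3.2]{Yob23}.

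Suppose $d>1$. By \S\ref{teich}, $(B_2,\zeta)$ lifts over $W_2$. The action on the Lie algebra gives a root in $W_2$ of the $d$-th cyclotomic polynomial. This forces $p\nmid d$, or $p=2$ and $d\in\{2,6\}$. In particular $\zeta$ or $-\zeta$ is tame, so the quotient of a lifting of $B_2$ by a lifting of $\zeta$ is $\PP^1_W$. If $K_Y\sim0$, then $d$ is a power of $p$. Hence $p=d=2$ and $E_1$ is ordinary, which proves the last assertion.

An integral curve $C$ on $Y$ is either ample or a reduced fibre of an elliptic fibration. In the first case $H^1(Y,C)=0$. We will construct $(\cY,\lambda)$ and lift each elliptic fibration, so that each full fibre $J$ lifts to a fibre in $|\lambda(J)|$.

This also handles the multiple fibres $mC$ with $p\nmid m$. Indeed, the corresponding point of $B_2$ lifts to a section fixed by its tame stabiliser. So $C$ has a lifting $\cC$ such that $m\cC$ is a fibre. By Lemma \ref{ext}(a), $\cC\in|\lambda(C)|$.

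\emph{Case 1: $A$ is ordinary.} Canonical liftings of ordinary abelian varieties carry liftings $\Phi$ of Frobenius. Every morphism between such varieties lifts uniquely to one commuting with $\Phi$ \cite[Appendix]{MS}. So $g$ lifts, and we obtain $\cY$ and its fibrations, all compatible with $\Phi$.

Since $\Phi^*$ is divisible by $p^2$ on $2$-forms, the trace $\Phi_*\cO\to\cO$ is divisible by $p^2=\deg\Phi$. Hence $\cO_\cY\to\Phi_*\cO_\cY$ splits, and $F$ is bijective on each $H^i(\cO_Y)$.

As in \cite{MS}, each $L$ has a unique lifting $\lambda(L)$ with $\Phi^*\lambda(L)\cong\lambda(L)^p$. Indeed, the obstruction $o$ at each step satisfies $Fo=po=0$. Changing the lifting by $\beta\in H^1(\cO_Y)$ changes the defect of this relation by $F\beta$. By uniqueness, $\lambda$ is a homomorphism and commutes with pull-back from the base curves. Hence full fibres lift as required.

If $p$ divides the multiplicity $m$ of a fibre $mC$, then $p=m=2$, since $E_2$ is ordinary. In this case $H^1(\lambda(C))$ is a direct summand of the torsion-free group $H^1(\lambda(2C))$. So $C$ lifts in $|\lambda(C)|$.

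\emph{Case 2: $A$ has $p$-rank one and is not simple.} Here we can write $A=(E_1\times E_2)/H_0$ also when $d=1$. One $E_i$ is ordinary and the other supersingular. So $H_0$ has order prime to $p$, and $Y$ has exactly two elliptic fibrations. Choose pointwise liftings of the $E_i$ to which $\zeta$, or the given tame group, lifts (Lemmas \ref{avg} and \ref{ell}). Taking quotients gives $\cY$ with both fibrations.

If $d=1$, let $\Gamma\subset\Pic(Y)$ be the image of $\Pic(B_1)\oplus\Pic(B_2)$. The kernel of this map is tame, so the pointwise liftings define $\lambda$ on $\Gamma$. If $d>1$, let $C_0$ be the image of $E_1\times\{0\}$. It has an evident lifting, which together with the pointwise lifting defines $\lambda$ on $\Gamma=\pi_1^*\Pic(B_1/\langle a\rangle)\oplus\Z C_0$.

Every line bundle on $E_1\times E_2$ has the form $L_1\boxtimes L_2$. If $p\nmid d$, taking norms shows that $\Pic(Y)/\Gamma$ is killed by an integer prime to $p$. So $\lambda$ extends by Lemma \ref{ext}(a).

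If $p=2$ divides $d$, then $E_2$ is supersingular and $H_0=0$. Every symmetric line bundle on $E_2$ is a power of $\cO(0)$, so $\Gamma=\Pic(Y)$. The only fibre of even multiplicity is $dC_0$, and $C_0$ lifts by construction.

\emph{Case 3: $Y=A$ is simple of $p$-rank one.} Write $A[p^\infty]=\mu_{p^\infty}\times\Q_p/\Z_p\times E_0[p^\infty]$ with $E_0$ supersingular. Lift the three factors separately and equivariantly. By the Serre--Tate theorem, this gives formal liftings of $A$ and of $E_0$.

For $L\in\Pic(A)$, the homomorphism $\varphi_L\colon A\to A^\vee$ lifts on the ordinary part. On the last factor it is a $\Z_p$-multiple of the principal polarisation, so it lifts there too. Thus $\varphi_L$ lifts.

The obstruction to extending $L$ at any step is therefore killed by $m^*-\mathrm{pr}_1^*-\mathrm{pr}_2^*$, where $m$ is the group law. This map is injective on $H^2(\cO_A)=\bigwedge^2H^1(\cO_A)$, so $L$ lifts. The subgroup $A^\vee(k)[p^\infty]$ lifts by construction. By Lemma \ref{ext}(b) this extends to a section $\lambda$. All curves on $A$ are ample, so we are done.
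\end{proof}

\subsection{Irrational ruled surfaces}
Let $\rho\colon Y\to B$ be a ruling over an irrational curve, with fibre $\ell$. The curve $B$ is quasi-$F$-split, so it is elliptic by Lemma \ref{basic}(a).

There are exactly two indecomposable $\PP^1$-bundles over $B$ \cite[V.2.15]{Har}. One comes from a stable bundle of odd degree. The other is the \emph{Atiyah surface}, which comes from the nonsplit self-extension of $\cO_B$. It has a section $C_0$ with trivial normal bundle.

\begin{lemma}\label{atiyah}
If the Atiyah surface is quasi-$F$-split, then $p=2$ and $B$ is ordinary. Its blow-up at a point of $C_0$ is never quasi-$F$-split.
\end{lemma}

\begin{proof}
The Verschiebung $B^{(p)}\to B$ kills $H^1(\cO_B)$, so it factors through the complement of $C_0$. Its image $Q$ is a smooth genus one curve by adjunction, and has degree $p$ over $B$. By Lemma \ref{ss}, $B$ is ordinary. So $Q\to B$ is \'etale and cyclic, say with generator $\sigma$.

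In the lifting of \S\ref{teich}, the complement of $[C_0]$ is a torsor under the conormal bundle $\mathcal N$ of $[C_0]$. Let $x$ be its tautological $[Q]$-point. Then $\delta=\sigma^*x-x$ trivialises the pull-back of $\mathcal N$ to $[Q]$. So $\sigma^*\delta=u\delta$ with $u\in W_2$, and
\[1+u+\dots+u^{p-1}=0.\]
This forces $u\equiv1\pmod p$. For odd $p$ the left side would then be $p\ne0$. Hence $p=2$ and $u=-1$. In particular $\mathcal N$ is nontrivial, since otherwise $u=1$.

Suppose that the blow-up $Y'$ is quasi-$F$-split, and apply the above to the induced splitting. Let $C_0'$ and $\ell'$ be the strict transforms of $C_0$ and of the fibre through the centre. Contracting $\ell'$ gives a $\PP^1$-bundle with negative section $C_0'$. It has a section disjoint from $C_0'$, whose total transform on $Y'$ we call $C_\infty$.

The total transform of $C_0$ is linearly equivalent to $C_\infty-\ell'$. Indeed, the two have the same degrees on vertical curves, and both are trivial on $C_0'$. Since $[C_\infty]$ and $[\ell']$ are disjoint from $[C_0']$, it follows that $\mathcal N$ is trivial. This is a contradiction.
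\end{proof}

For a double cover $\phi\colon E\to B$ and $M\in\Pic(E)$, the curve $E$ embeds in $\PP(\phi_*M)$.

\begin{proposition}\label{structure}
There are an \'etale double cover $\phi\colon E\to B$, possibly split, and $M\in\Pic(E)$ such that $Y$ is obtained from $\PP(\phi_*M)$ by successively blowing up points on the strict transform of $E$.

If $|-K_Y|$ has a member with negative definite support, this member is the strict transform of $E$. In that case $\phi$ is split, or $p=2$ and $B$ is ordinary.
\end{proposition}

\begin{proof}
Let $-K_Y=P+N$ be the Zariski decomposition. Contract $N$ to an algebraic space \cite{Art70} and apply Proposition \ref{res} to an \'etale chart. It follows that the coefficients of $N$ are at most one.

A horizontal curve $C$ with $C^2<0$ has $K_Y\cdot C>0$. So it occurs in $N$, with some coefficient $c$. In the equation
\[0=(K_Y+N)\cdot C=(2p_a(C)-2)-(1-c)C^2+(N-cC)\cdot C\]
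all three terms are nonnegative. Thus $c=1$, and $C$ is a smooth genus one curve disjoint from the rest of $N$. Write $N=N_h+N_v$ for the horizontal and vertical parts. Then $N_h\cdot\ell\le2$.

\emph{Case 1: $N_h\cdot\ell=2$.} Put $E=N_h$ and $\phi=\rho|_E$. Since $P\cdot\ell=P\cdot E=0$, the Hodge index theorem gives $P\equiv0$. The line bundle
\[\tau:=\rho_*\omega_Y(E)=\ker(\phi_*\omega_E\to\omega_B)=(\phi_*\cO_E/\cO_B)^\vee\]
has degree zero. So $K_Y+E\equiv-N_v$ is numerically equivalent to an effective divisor. Hence $N_v=0$ and $K_Y+E\sim\rho^*\tau$. Every $(-1)$-curve now meets $E$ once. Contracting such curves gives the stated description, with $M=\cO(1)|_E$.

Suppose that $\phi$ is inseparable, so $p=2$. By Lemma \ref{ss}, $B$ is ordinary, and so $\tau$ has order two. As $E$ is negative definite, $|-rK_Y|$ is then empty for odd $r$. This contradicts Lemma \ref{basic}(a). So $\phi$ is \'etale.

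Under the hypothesis of the last assertion we are in this case, with $\tau$ trivial. A connected \'etale double cover has trivial $\tau$ only if $p=2$, and then $B$ is ordinary.

\emph{Case 2: $N_h=C_0$ is a section.} Here $P\cdot\ell=1$. We claim that $N_v=0$. Factor $Y$ into blow-ups of a $\PP^1$-bundle with centres outside $C_0$, and push $P$ and $N_v$ forward to each stage. On the $\PP^1$-bundle $N_v$ vanishes, being disjoint from $C_0$. If it vanishes at one stage, then at the next it equals $ce$, where $e$ is the new exceptional curve. Then $1+c=P\cdot e\le P\cdot\ell=1$, so $c=0$. This proves the claim, and $P=-K_Y-C_0$.

In a reducible fibre, the component meeting $C_0$ is therefore $K_Y$-negative. So it is a $(-1)$-curve of $P$-degree zero. Contracting such curves, we see that $Y$ is an iterated blow-up along $C_0$ of a $\PP^1$-bundle on which $C_0^2=-P^2\le0$. If this bundle has a section disjoint from $C_0$, take $\phi$ split. Otherwise it is the Atiyah surface. By Lemma \ref{atiyah}, it then equals $Y$, with $p=2$ and $B$ ordinary. So $Y=\PP(\phi_*\cO_E)$ for the connected \'etale double cover $\phi$.

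\emph{Case 3: $N_h=0$.} Let $Y_0$ be a relatively minimal model. It has no negative curve. So the components of any effective $\Q$-divisor $\Delta\equiv-K_{Y_0}$ are horizontal with square zero. Take $\Delta$ pushed forward from $Y$. A centre of $Y\to Y_0$ would lie on $\Delta$ and produce a horizontal negative curve. Hence $Y=Y_0$.

Decomposable bundles and the Atiyah surface are treated as in Case 2. The remaining surface is $\PP(\phi_*M)$ for any isogeny $\phi$ of degree two and any $M$ of degree one, because $\phi_*M$ is stable. If $p=2$, Lemma \ref{ss} shows that $B$ is ordinary. So in every characteristic we may take $\phi$ \'etale.
\end{proof}

\begin{proposition}\label{ruled}
The surface $Y$ has a total lifting. If $\phi$ is split, the lifting can be chosen equivariant for any tame group $G$ which preserves $E$ and fixes a point of $B$.
\end{proposition}

\begin{proof}
Choose pointwise liftings $\wt\phi\colon\cE\to\cB$ with $\wt\phi(\wt y)=\wt{\phi(y)}$. Then $\lambda_E$ and $\lambda_B$ commute with pull-back, with norms, and with the involution $\sigma$. Put $\cM=\lambda_E(M)$. Construct $\cY$ from $\PP(\wt\phi_*\cM)$ by blowing up the sections $\wt y$, on the strict transforms of $\cE$, that correspond to the centres $y$.

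Each line bundle on $Y$ is uniquely of the form $L=\cO(r)\otimes\rho^*L_B\otimes\cO(Z)$ with $Z$ exceptional. Define $\lambda(L)$ by the same formula, using $\lambda_B(L_B)$ and the lifted exceptional divisors.

After base change by $\wt\phi$, the rank two bundle becomes $\cM\oplus\sigma^*\cM$. Near a section $\wt y=\{t=0\}$, the family is then an \'etale pull-back of a toric modification of $\mathbb A^1_t\times\PP^1_x$ over $W$. So the direct image of $\lambda(L)$ is spanned by monomials. It has the form
\[\bigoplus_{i+j=r,\ i,j\geq0}\cM^i\otimes\sigma^*\cM^j\otimes\wt\phi^*\lambda_B(L_B)\otimes\cO\Big(\sum_yn_{ijy}\,\wt y\Big),\]
with the same integers $n_{ijy}$ as on the special fibre.

The involution exchanges $(i,j)$ and $(j,i)$. So the direct image of $\lambda(L)$ on $\cB$ is a direct sum of bundles $\wt\phi_*\lambda_E(\cdot)$ and $\lambda_B(\cdot)$, and it commutes with reduction. Sections of each summand lift. Thus $\cY$ is total.

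For equivariance, choose $\cB$ equivariantly, with the fixed point as origin. The section $b\mapsto\wt b$ is equivariant by uniqueness. Let $x$ be a fibre coordinate on $\cY$ with zero and pole along the two components of $\cE$, and with the rest of its divisor over sections $\wt b$.

On $Y$, an element $g\in G$ acts by $x\mapsto ux^{\pm1}$ with $u\in k(B)^*$. Lift $u$ to a function $\wt u$ whose divisor is the pointwise lifting of $\operatorname{div}(u)$. In the toric charts, the map $x\mapsto\wt ux^{\pm1}$ is monomial up to units, with the same exponents as $g$. So it matches the fans and is an automorphism of $\cY$. These automorphisms form an extension of $G$ by $1+pW$, which splits because $G$ is tame.
\end{proof}

\subsection{Rational surfaces and the remaining Enriques surfaces}
Here $H^1(\cO_Y)=H^2(\cO_Y)=0$. So every formal lifting is projective and has the same Picard group as $Y$. It is total as soon as all curves lift. An integral curve $C$ lifts automatically if
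\begin{equation}\label{auto}
H^0(C,K_Y|_C)=0,
\end{equation}
because this group is dual to $H^1(C,\cO_C(C))$.

\begin{proposition}\label{pos}
If $Y$ is rational and $\kappa(-K_Y)\ge1$, then $Y$ has a total lifting.
\end{proposition}

\begin{proof}
Suppose first that $-K_Y$ is big. Choose $\Delta\ge0$ with $-K_Y-\Delta$ ample, and put $D=\Supp\Delta$. Corollary \ref{forms}(b) gives $H^0(\OD(K_Y))=0$. So $(Y,D)$ lifts by Lemma \ref{obs}(a). All other curves satisfy \eqref{auto}.

Now let $\kappa(-K_Y)=1$. The moving part of a multiple of $-K_Y$ defines a contraction $\pi\colon Y\to\PP^1$, with fibre $J$. We have $-K_Y\sim_\Q\varepsilon J+\Delta_0$ with $\varepsilon>0$ and $\Delta_0\ge0$ vertical. By Lemma \ref{basic}(b), the generic fibre is a smooth genus one curve.

The line bundle $\pi_*\omega_Y$ has no cohomology, so it is $\cO(-1)$. Hence $K_Y\sim-J+R$ with $R\ge0$ vertical. By Zariski's lemma, $\Delta_0+R=\pi^*\delta$ for a $\Q$-divisor $\delta$ of degree $1-\varepsilon$.

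Let $S\subset\PP^1$ be a finite set with $|S|\ge2$, containing $\Supp\delta$ and all critical values of $\pi$. Put $D=\pi^{-1}(S)_{\rm red}$. We claim that the injection
\begin{equation}\label{base}
H^0(Y,\pi^*\Omega^1_{\PP^1}(\log S)\otimes\omega_Y)\longrightarrow H^0(Y,\OD(K_Y))
\end{equation}
is bijective. Its source has dimension $|S|-2$.

For $e\gg0$ there is an integral divisor $\gamma\ge p^e\delta$ of degree $p^e-1$ supported on $S$. Put $\Delta=p^{-e}\pi^*\gamma-R\ge0$. Then $p^e\Delta$ is integral and $-p^eK_Y-p^e\Delta\sim J$. Since $h^1(-J)=0$, Corollary \ref{forms}(a) gives
\[h^0(\OD(K_Y))\le b(-K_Y-\lfloor\Delta\rfloor)\le b(J)=h^0(\OD(-J)).\]

Choose a coordinate $t$ with $\infty\notin S$, and take $J=\pi^{-1}(\infty)$. Let $\theta\in H^0(\OD(-J))$. Both $\theta$ and $t\theta$ are closed by Corollary \ref{forms}(c), so $\theta=h\,dt$. The function $h$ is regular on the smooth generic fibre, so $h\in k(t)$.

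By Corollary \ref{forms}(d), $\mathsf C$ is bijective on the finite-dimensional space $H^0(\OD)\cap k(t)\,dt$. As $\mathsf C$ lowers every pole order greater than one, these forms have only simple poles on $\PP^1$. The poles lie in $S$. Thus $\theta$ comes from $H^0(\Omega^1_{\PP^1}(\log S)(-\infty))$, which has dimension $|S|-2$. This proves the claim.

Let $(Y_m,D_m)$ be any lifting over $W_m$. Since $H^1(\cO_Y)=0$, the lifted fibres over $S$ are linearly equivalent. The equations of any two of them generate $H^0$ of the lifting of $\cO(J)$. So $\pi$ lifts, and all these divisors are fibres of the lifting. By Lemma \ref{obs}(b) and the dual of \eqref{base}, the obstruction to extending $(Y_m,D_m)$ vanishes.

Hence $(Y,D,\pi)$ lifts to $W$. The vertical curves outside $D$ are full fibres, so they lift. The horizontal curves satisfy \eqref{auto}.
\end{proof}

\begin{proposition}\label{anti}
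Let $Y$ be rational, with $\kappa(-K_Y)=0$ and $E\in|-K_Y|$. For any action of a tame group $G$, the surface $Y$ has an equivariant total lifting.
\end{proposition}

\begin{proof}
We have $h^0(\cO_E)=h^1(\cO_E)=1$. We first show that $\Pic^0_E\ne\mathbb G_a$. Put $W_nI=\ker(W_n\cO_Y\to W_n\cO_E)$. Then $H^2(W_nI)\cong H^1(W_n\cO_E)$ has length $n$.

The map $H^2(W_n\cO(-pE))\to H^2(W_nI)$ is onto, because the two sheaves agree away from $E$. Its source has length at most $\sum_{i=1}^nh^0((p^i-1)E)=n$. So it is bijective. If $\Pic^0_E=\mathbb G_a$, Lemma \ref{additive} would show that $F$ kills $H^2(W_n\cO(K_Y))$. This contradicts \eqref{star}.

Thus $\Pic_E^0$ has no unipotent part. In particular $h^1(\cO_{E_{\rm red}})=1$. So $|K_Y+E_{\rm red}|\ne\emptyset$, and $E$ is reduced. It is also seminormal, hence nodal. As $\omega_E$ is trivial, $E$ is a smooth genus one curve or a cycle of rational curves, possibly of length one.

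Let $\cE$ be a lifting as in Lemma \ref{ell} in the first case, and the standard cycle over $W$ in the second. By Lemma \ref{avg} we may assume that $G$ acts on $\cE$. The map $\Pic(\cE)\to\Pic(E)$ has a section $\lambda_E$. For a cycle, it is given on $\Pic^0$ by the Teichm\"uller map $k^*\to W^*$. After averaging, $\lambda_E$ is $G$-equivariant.

We claim that there is a unique lifting $Y_m\supset E_m=\cE\otimes W_m$ on which the lifting of each $L$ restricts to $\lambda_E(L|_E)$ on $E_m$. Suppose it exists for $m$. Its extensions containing $E_{m+1}$ are governed by $T_Y(-E)\cong\Omega^1_Y$. As $H^0(\Omega_Y^1)=H^2(\Omega_Y^1)=0$, they exist and have no infinitesimal automorphisms. They form a torsor under $H^1(T_Y(-E))$.

The failure of our condition on an extension is a homomorphism
\[\Pic(Y)\to H^1(\cO_E)\cong H^2(\omega_Y).\]
Translating the extension by $\xi$ changes it by $\pm\,\xi\cup c_1$. By Serre duality and the isomorphism $\Pic(Y)\otimes k\cong H^1(\Omega_Y^1)$, exactly one extension satisfies the condition. This proves the claim. By uniqueness, $G$ acts on the limit $\cY$.

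The components of $E$ lift by construction, and all other curves meeting $E$ satisfy \eqref{auto}. Let $C$ be disjoint from $E$. Then $\lambda(C)|_\cE$ is trivial, and $H^1(Y,C-E)=H^1(Y,-C)^\vee=0$. So $H^1(\lambda(C))$ injects into $H^1(\cO_\cE)\cong W$. It is therefore torsion-free, and $C$ lifts.
\end{proof}

\begin{proposition}\label{index}
Let $Y$ be rational with $\kappa(-K_Y)=0$, or an Enriques surface with $p>2$. Then $Y$ has a total lifting.
\end{proposition}

\begin{proof}
Let $\Delta$ be the unique effective $\Q$-divisor with $\Delta\sim_\Q-K_Y$. Let $r\geq1$ be minimal such that $r(K_Y+\Delta)$ is principal. By Lemma \ref{basic}(a), $p\nmid r$. By Proposition \ref{anti} we may assume $r>1$.

\emph{Step 1: contracting $\Delta$.} Suppose that the positive part $P$ of $-K_Y$ is not numerically trivial. Then $Y$ is rational and $P^2=P\cdot K_Y=0$. Contract $(-1)$-curves of $P$-degree zero until none remain, reaching a surface $Y_0$. The Hodge index theorem gives $K_{Y_0}^2\le0$. So all $K_{Y_0}$-negative extremal rays are spanned by $(-1)$-curves, and $K_{Y_0}+tP$ is nef for $t\gg0$.

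Hence $K_{Y_0}^2=0$, and $-K_{Y_0}$ is a positive multiple of $P$. So $\kappa(-K_{Y_0})=0$, while $|-K_{Y_0}|\ne\emptyset$ by Riemann--Roch. The image of $\Delta$ is therefore an integral anticanonical divisor. Pulling back gives $r=1$, a contradiction. Thus $\Supp\Delta$ is negative definite or empty.

Let $Z>0$ be a cycle supported on $\Delta$. A member of $|K_Y+Z|$ would equal $Z-\Delta$, again giving $r=1$. So $H^1(\cO_Z)=0$. By Artin's criterion \cite{Art62}, there is a contraction $f\colon Y\to X$ of $\Supp\Delta$ onto a projective surface. The components of $\Delta$ are smooth rational curves.

\emph{Step 2: lifting the index one cover.} The class $K_X$ has order $r$. Let $X'\to X$ be the associated cyclic cover, with tame group $G$. It is \'etale in codimension one, so $X'$ is quasi-$F$-split. Moreover $K_{X'}\sim0$, and $G$ acts faithfully on $H^0(K_{X'})$.

Let $T\to X'$ be the minimal log resolution. It is quasi-$F$-split by Proposition \ref{res}, and $K_T+E\sim0$ with $E\ge0$ exceptional. Since $Y$ has trivial Albanese variety, the linear part of a generator of $G$ has only finitely many fixed points on $\operatorname{Alb}(T)$. In particular $G$ fixes a point of $\operatorname{Alb}(T)$.

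If $p=2$, this shows that $\operatorname{Alb}(T)$ is not an ordinary elliptic curve, because $r$ is odd and such a curve has only the automorphisms $\pm1$. So $T$ is not bielliptic, by Proposition \ref{ab}. Nor is $T$ an Enriques surface. In that case $p=2$ and $F$ would be bijective on $H^2(\cO_T)$, so $G$ would act on it through $\mathbb F_2^*$.

Thus $T$ is a K3 surface, an abelian surface, an irrational ruled surface with split $\phi$, or a rational surface with $\kappa(-K_T)=0$. Propositions \ref{K3}, \ref{ab}, \ref{ruled} and \ref{anti} give an equivariant total lifting $\cT$. The exceptional curves lift uniquely, so they form a $G$-stable relative snc divisor.

\emph{Step 3: descent.} Blow up $G$-orbits over $f(\Supp\Delta)$ to obtain $T'\to T$ with a morphism $\psi\colon T'\to Y$. These blow-ups lift equivariantly, as in \cite[\S4.1]{BBKW}. Indeed, the fixed scheme of the stabiliser of a centre, in the stratum through that centre, is smooth over $W$. Choose a section of it and blow up the orbit of this section. We obtain $\cT'$, to which all exceptional curves of $T'\to X'$ lift.

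The morphism $T'/G\to Y$ is birational, with normal source and smooth target. So $(\psi_*\cO_{T'})^G=\cO_Y$ and $(R^1\psi_*\cO_{T'})^G=0$. By induction on $m$, the sheaves $(\psi_*\cO_{\cT'\otimes W_m})^G$ are flat over $W_m$. They define a lifting $\cY$ with a morphism $\cT'\to\cY$.

Let $C$ be a component of $\Delta$. Choose a curve $C'\subset T'$ dominating it, with lifting $\cC'$ and stabiliser $G'$. By tameness and the smoothness of $C$, the flat $W$-scheme $\cC'/G'$ has special fibre $C$. So $\cC'/G'\to\cY$ is a closed immersion, and $C$ lifts.

Finally let $C\not\subset\Supp\Delta$ violate \eqref{auto}. Then $C$ is disjoint from $\Delta$, and $K_Y|_C$ is trivial. So the cover splits over $C$. A component of its preimage lifts to $\cT$ and avoids the centres of the blow-ups. This lifting embeds in $\cY$ and lifts $C$.
\end{proof}

\begin{theorem}\label{total}
Every smooth projective quasi-$F$-split surface has a total lifting.
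\end{theorem}

\begin{proof}
By Lemma \ref{basic}, the surface is either ruled, or $K$-trivial and not quasi-bielliptic. The propositions of this section cover all these cases of the Bombieri--Mumford classification.
\end{proof}

\section{Liftability of quasi-$F$-split surfaces}

\begin{proposition}\label{contr}
Let $(\cY,\lambda)$ be a total lifting of a surface $Y$. Every contraction $f\colon Y\to X$ onto a projective variety lifts to a contraction $\wt f\colon\cY\to\cX$, with $\cX$ flat and projective over $W$. If $f$ is birational, then so is $\wt f$, and every integral curve on $X$ lifts to $\cX$.
\end{proposition}

\begin{proof}
Let $L$ be the pull-back of an ample divisor, and put $R=\bigoplus_{j\ge0}H^0(\cY,\lambda(jL))$. This ring is $W$-flat, and $R/p=\bigoplus H^0(Y,jL)$. By Nakayama's lemma, $R$ is finitely generated and $\lambda(L)$ is semiample. The induced contraction onto $\cX=\operatorname{Proj}R$ lifts $f$. It is birational if $L^2>0$.

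Suppose that $f$ is birational. Let $C\subset Y$ be the strict transform of an integral curve on $X$, and let $\cC\in|\lambda(C)|$ lift it. Consider the ideal $\bigoplus_jH^0(\cY,\lambda(jL)(-\cC))$ of $R$. Its quotient is torsion-free. By totality, the ideal reduces to the homogeneous ideal of $f(C)$. So it defines a lifting of $f(C)$, namely the image of $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{res}, $Y$ is quasi-$F$-split. Theorem \ref{total} gives (b), and Proposition \ref{contr} gives $\wt f$ and (c). Any lifting of an snc divisor is relatively snc, which gives (a).
\end{proof}

Following \cite{BBKW}, a pair $(X,D)$ with $D$ reduced is \emph{strongly log liftable} if some log resolution $(Y,f_*^{-1}D+\Ex(f))\to(X,D)$ lifts to $W$. Case (b) below recovers the theorem of \cite{BBKW} for pairs. In case (a), no compatibility between $D$ and the splitting is required.

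\begin{theorem}\label{pairs}
Let $X$ be a normal projective surface and $D$ a reduced divisor on it. If $(X,D)$ has a quasi-$F$-split log resolution, then it is strongly log liftable. This applies when
\begin{enumerate}
\item[(a)] $X$ is quasi-$F$-split, and $D=0$ or $(X,D)$ is dlt; or
\item[(b)] $(X,D)$ is globally $F$-split.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Theorem \ref{total} and Proposition \ref{contr}. In case (a), the minimal log resolution of $X$ is a log resolution of $(X,D)$, and Proposition \ref{res} applies.

In case (b) the pair is log canonical. Take the minimal resolution and blow up the nodes of the irreducible boundary components. This gives a log resolution whose crepant boundary is effective. Such a resolution is globally $F$-split; see \cite[\S2.2]{BBKW}.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{cor}]
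For (a) we argue as in \cite[\S6.1]{BBKW}. The lifted exceptional curves are contracted by $\wt f$. Conversely, a contracted curve on $\cY_{\overline K}$ specialises to a nonzero effective $f$-exceptional divisor. So it has negative intersection with some lifted exceptional curve, and must equal that curve. Since the lifted divisor is relatively snc, the two exceptional loci have the same weighted dual graph. This proves (a).

If $Y$ is rational, liftings of line bundles are unique, so $\lambda(K_Y)=K_{\cY/W}$. Theorem \ref{main}(b) gives the equality for $h^0$. Serre duality gives it for $h^2$, and the constancy of $\chi$ gives it for $h^1$.
\end{proof}

\end{document}
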